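\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_\Theta^n}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\mathcal{L}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\MI}{MI}

\begin{document}
\title[Landau's bound for weighted random permutations]{Poisson approximation and Landau's bound for random permutations with arbitrary cycle weights}
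\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close the order of a random permutation with cycle weights can come to Landau's maximal order $g(n)$, a problem raised by Storm and Zeindler. The largest typical order that one sequence of weights can produce for all large $n$ is $g(n)^{\kappa+o(1)}$, with an explicit constant $\kappa=0.6955\ldots$. If the weights may depend on $n$, the optimal exponent is $1/\sqrt2$, and we compute the exact large deviation rate above it. The proofs rest on a Poisson approximation theorem that needs no assumption on the weights: the cycle counts are always within relative entropy $2\log(n+1)$ of a mixture of independent Poisson variables, and their law is dominated by such a mixture up to a factor $\exp(O(\log^2n))$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The order $O_n(\sigma)$ of an element $\sigma$ of the symmetric group $\Sn$ is the least common multiple of its cycle lengths. Its largest value $g(n)$ is Landau's function, and by \cite{La}
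\begin{equation}\label{eq:landau}
\log g(n)\sim\sqrt{n\log n}.
\end{equation}
Most permutations stay far below this value. Erd\H{o}s and Tur\'an \cite{ET} proved that under the uniform measure $\log O_n$ is asymptotically normal, with mean $\frac12\log^2n$ and variance $\frac13\log^3n$; see \cite{Be} for recent work on the finer distribution of $O_n$. This paper asks how much of the gap can be closed by reweighting the cycles.

\begin{definition}
Let $\Theta=(\theta_m)_{m\ge1}$ be nonnegative numbers, not all zero, and let $C_m(\sigma)$ count the cycles of length $m$ in $\sigma\in\Sn$. Set
\[
\Pn[\sigma]:=\frac1{h_nn!}\prod_{m=1}^n\theta_m^{C_m(\sigma)},
\]
where $h_n$ makes the total mass one. Only those $n$ with $h_n>0$ are considered.
\end{definition}

These measures arise in the study of the Bose gas, see \cite{BUV,EU}. The Erd\H{o}s--Tur\'an law has been carried over to constant weights \cite{AT2} and to several classes of regular weights \cite{SZ2,Ya}. Storm and Zeindler \cite{SZ} raised the problem of finding weights for which the typical order approaches \eqref{eq:landau}, and this motivated their study of $\theta_m=m^\gamma$. In the range $0<\gamma<1$ that they treat, the number of cycles has order $n^{\gamma/(1+\gamma)}$ by \cite{EU}, so $\log O_n/\log g(n)$ still tends to zero. We know of no earlier result that gives a positive limit for this ratio, or that rules out the limit $1$.

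To settle the problem one has to control all weights at once. The usual tool is an approximation of $C=(C_1,\dots,C_n)$ by independent Poisson variables. It is available for the uniform measure and other logarithmic structures \cite{AT1,ABT}, and for polynomially and logarithmically growing weights \cite{SZ,RZ}. These results use a coupling or the asymptotics of $h_n$, and neither is available in general. Our first theorem shows that no hypothesis is needed once mixtures are allowed.

Write $\Pi_\la$ for the law of a vector $Z=(Z_1,\dots,Z_n)$ of independent Poisson variables with means $\la\in[0,\infty)^n$. Write $D$ for relative entropy, and $C_E=(C_m)_{m\in E}$.

\begin{theorem}\label{thm:poisson}
Let $\Theta$ be arbitrary and $n\ge2$.
\begin{enumerate}
\item Colour the cycles red or blue by independent fair coins. Let $N$ be the number of points in red cycles and $\la(N):=\E[C\mid N]$. Then
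\begin{equation}\label{eq:entropy}
\E\,D\big(\Law(C\mid N)\,\|\,\Pi_{\la(N)}\big)\le2\log(n+1).
\end{equation}
If $Z$ has the mixed law $\E\,\Pi_{\la(N)}$, then all disjoint sets $E_1,E_2,\ldots\subset\{1,\dots,n\}$ satisfy
\begin{equation}\label{eq:tv}
\sum_jd_{TV}\big(\Law(C_{E_j}),\Law(Z_{E_j})\big)^2\le\log(n+1).
\end{equation}
\item There is a probability measure $\pi$ on $[0,\infty)^n$ such that
\[
\Pn[C=c]\le e^{O(\log^2n)}\int\Pi_\la[Z=c]\,\pi(d\la)\qquad\text{for all }c.
\]
The implied constant is absolute.
\end{enumerate}
\end{theorem}

The bounds \eqref{eq:entropy} and \eqref{eq:tv} are optimal within a factor two, see Remark~\ref{rem:sharp}.

We turn to the order, and first allow the weights to be chosen anew for each $n$. Define
\[
\Phi(s):=\int_0^s\Big(r-1+\frac r{e^r-1}\Big)dr,\qquad
I(x):=2\sup_{s\ge0}\Big(sx-\sqrt{2\Phi(s)}\Big).
\]

\begin{theorem}\label{thm:varying}
For every $0\le x\le1$, as $n\to\infty$,
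\begin{equation}\label{eq:ldp}
\sup_\Theta\Pn\big[O_n\ge g(n)^x\big]=\exp\bigg(-\big(I(x)+o(1)\big)\sqrt{\frac n{\log n}}\bigg).
\end{equation}
We have $I(x)>0$ if and only if $x>1/\sqrt2$, and $I(1)=2$. There are weights depending on $n$ for which $\log O_n/\log g(n)\to1/\sqrt2$ in probability, and there is a fixed $\Theta$ for which this holds along a subsequence.
\end{theorem}

Thus no cycle weights make the typical order as large as $g(n)^{0.71}$. In the setting of \cite{SZ} one sequence $\Theta$ has to serve for all $n$, and this lowers the exponent. Let
\[
\Ein(\vartheta):=\int_0^\vartheta\frac{1-e^{-y}}y\,dy,\qquad
\kappa:=\max_{\vartheta>0}\frac{\Ein(\vartheta)}{\sqrt{2\vartheta}}=0.6955\ldots.
\]
The maximum is attained at the positive root $\vartheta_*=3.98\ldots$ of
\begin{equation}\label{eq:root}
\Ein(\vartheta)=2(1-e^{-\vartheta}).
\end{equation}

\begin{theorem}\label{thm:fixed}\leavevmode
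\begin{enumerate}
\item Let $\theta_m=\vartheta_*m$ if $m$ is prime and $\theta_m=0$ otherwise. Then $\log O_n/\log g(n)\to\kappa$ in probability.
\item For every sequence $\Theta$ and every $x>\kappa$,
\[
\liminf_{n\to\infty}\Pn\big[O_n\ge g(n)^x\big]=0.
\]
\end{enumerate}
\end{theorem}

The two exponents have a simple explanation. A permutation of maximal order uses, roughly, each prime below $\sqrt{n\log n}$ once. Poisson variables omit some primes and spend points on repeating others. The best compromise is to give $C_p$ the mean $\log(y/p)$ for $p\le y=\sqrt{2n\log n}$, which yields $1/\sqrt2$. With fixed weights, a change of $n$ can only multiply the means by factors of the form $t^p$, so this profile cannot be maintained. The best profile that can be maintained is $\vartheta_*t^p$.

Several ideas in the proof of Theorem~\ref{thm:poisson} have precedents. Creating independence by conditioning on a random sample is the principle of the pinning lemma \cite{Mo,RT} and of Austin's decomposition theorem \cite{Au}. The convexity used in Lemma~\ref{lem:thin} is a multivariate form of a result of Yu \cite{Yu}. Pointwise bounds by mixtures of product measures are known as de Finetti reductions \cite{CKR,BLN}. The general ones lose a factor exponential in the size of the alphabet, which is too much for our purpose.

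Section~\ref{sec:gen} collects standard tools. Theorems~\ref{thm:poisson}, \ref{thm:varying} and \ref{thm:fixed} are proved in Sections~\ref{sec:poisson}, \ref{sec:varying} and \ref{sec:fixed}.

\section{Generalities}\label{sec:gen}

\subsection{Cycle counts}
Put $a_m:=\theta_m/m$. For $c\in\N_0^n$ we write $|c|=\sum c_m$, $c!=\prod c_m!$, $a^c=\prod a_m^{c_m}$, and
\[
T(c):=\sum_mmc_m,\qquad\ord(c):=\lcm\{m:c_m>0\}.
\]
By Cauchy's formula for the size of a conjugacy class,
\begin{equation}\label{eq:cauchy}
\Pn[C=c]=\frac{a^c}{h_n\,c!}\,\one_{\{T(c)=n\}}.
\end{equation}
Let $u\in\R$ and $\mu_m=a_me^{-um}$. Then \eqref{eq:cauchy} gives the conditioning relation
\begin{equation}\label{eq:cond}
\Law(C)=\Pi_\mu[\,\cdot\mid T=n].
\end{equation}
It also shows that, if $\alpha,\beta$ are supported on a set $E$ and $T(\alpha)=T(\beta)$, then
\begin{equation}\label{eq:exchange}
\mu^\alpha\,\beta!\,\Pn[C_E=\beta]=\mu^\beta\,\alpha!\,\Pn[C_E=\alpha].
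\end{equation}
We shall use that a Poisson variable with integer mean $k\ge1$ equals $k$ with probability at least $1/(e\sqrt k)$.

\subsection{Relative entropy}
Let $D(\nu\|\Pi)=\sum_c\nu(c)\log(\nu(c)/\Pi(c))$, and let $\MI(\cdot,\cdot)$ denote mutual information; see \cite{CT} for their basic properties. Applying the same map to both laws does not increase $D$. In particular, every event $\mathcal A$ satisfies
\begin{equation}\label{eq:event}
\nu[\mathcal A]\log\frac1{\Pi[\mathcal A]}\le D(\nu\|\Pi)+\log2.
\end{equation}
If $\Pi$ is a product measure, $D(\nu\|\Pi)$ is superadditive over disjoint sets $E_j$ of coordinates. With Pinsker's inequality this gives, for the marginals,
\begin{equation}\label{eq:pinsker}
2\sum_jd_{TV}(\nu_{E_j},\Pi_{E_j})^2\le D(\nu\|\Pi).
\end{equation}

\subsection{Primes and sumsets}
The letter $p$ denotes a prime. If $f$ is continuous on $[0,\infty)$ and decays exponentially, the prime number theorem gives, as $Y\to\infty$,
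\begin{equation}\label{eq:pnt}
\frac1Y\sum_pf(p/Y)\log p\to\int_0^\infty f,\qquad
\frac{\log Y}Y\sum_pf(p/Y)\to\int_0^\infty f.
\end{equation}
We need Schnirelmann's sieve bound \cite[Chapter 7]{Na1},
\begin{equation}\label{eq:sieve}
\#\{p_1,\dots,p_4\le Y:\ p_1+p_2=p_3+p_4\}=O(Y^3/\log^4Y).
\end{equation}
We also need Kneser's theorem \cite[Chapter 4]{Na2}. If $S$ is a nonempty subset of a finite abelian group and $H$ is the stabilizer of the $k$-fold sumset $kS$, then
\begin{equation}\label{eq:kneser}
|kS|\ge k|S+H|-(k-1)|H|.
\end{equation}

\section{Poisson approximation}\label{sec:poisson}

\subsection{The entropy bound}
Splitting a Poisson vector at random produces two independent parts. The next lemma is a quantitative converse.

\begin{lemma}\label{lem:thin}
Let $C$ be any random vector in $\N_0^n$ with finite support, and $0<\eps\le1/2$. Colour each of its $|C|$ units independently, red with probability $\eps$ and blue otherwise. The resulting decomposition $C=R+B$ satisfies
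\[
\E\,D\big(\Law(B\mid R)\,\|\,\Pi_{\E[B\mid R]}\big)\le\frac{1-\eps}\eps\MI(R,B).
\]
\end{lemma}

\begin{proof}
Give the units independent uniform labels in $[0,1]$, and let $C^{(r)}$ count those with label at most $r$. We may take $R=C^{(\eps)}$. Define the polynomials
\[
F_r(\alpha):=\E\Big[\one_{\{C\ge\alpha\}}\frac{C!}{(C-\alpha)!}(1-r)^{|C|-|\alpha|}\Big].
\]
With $e_m$ the unit vectors,
\[
\PP[C^{(r)}=\alpha]=\frac{r^{|\alpha|}}{\alpha!}F_r(\alpha),\qquad
\partial_rF_r(\alpha)=-\sum_mF_r(\alpha+e_m).
\]
The finite sum
\[
J(r):=\sum_\alpha\frac{r^{|\alpha|}}{\alpha!}F_r(\alpha)\log F_r(\alpha)=\E\log F_r(C^{(r)})
\]
is continuous on $[0,1]$, and $J(0)=0$. Differentiating it for $0<r<1$ gives
\[
J'(r)=\sum_m\E\big[\Lambda_m(r)\log\Lambda_m(r)-\Lambda_m(r)\big],
\]
where
\[
\Lambda_m(r):=\frac{F_r(C^{(r)}+e_m)}{F_r(C^{(r)})}=\frac{\E[C_m-C_m^{(r)}\mid C^{(r)}]}{1-r}.
\]
For $r<r'<1$, the vectors $C^{(r)}$ and $C$ are conditionally independent given $C^{(r')}$. Hence
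\[
\E[\Lambda_m(r')\mid C^{(r)}]=\frac{\E[C_m-C_m^{(r')}\mid C^{(r)}]}{1-r'}=\Lambda_m(r).
\]
By Jensen's inequality $J'$ is nondecreasing, so $J$ is convex.

Now $B$ has the law of $C^{(1-\eps)}$, and
\[
\PP[R=\alpha,B=\beta]=\frac{\eps^{|\alpha|}(1-\eps)^{|\beta|}}{\alpha!\,\beta!}F_1(\alpha+\beta),\qquad\E[B\mid R]=(1-\eps)\Lambda(\eps).
\]
Substituting in the definitions, we find
\begin{align*}
\MI(R,B)&=J(1)-J(\eps)-J(1-\eps),\\
\E\,D\big(\Law(B\mid R)\,\|\,\Pi_{\E[B\mid R]}\big)&=J(1)-J(\eps)-(1-\eps)J'(\eps).
\end{align*}
Convexity gives $(1-\eps)J(1-\eps)\le\eps J(\eps)+(1-2\eps)J(1)$ and $\eps J'(\eps)\ge J(\eps)$. So the first line is at least $(\eps J(1)-J(\eps))/(1-\eps)$, and the second is at most $(\eps J(1)-J(\eps))/\eps$.
\end{proof}

\begin{corollary}\label{cor:thin}
Let $C$ be the cycle counts under $\Pn$, coloured as in Lemma~\ref{lem:thin}, and put $N=T(R)$. Given $N$, the vectors $R$ and $B$ are independent, and $B$ has the law of the cycle counts under $\PP^{n-N}_{(1-\eps)\Theta}$. Moreover,
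\[
\E\,D\big(\Law(B\mid N)\,\|\,\Pi_{\E[B\mid N]}\big)\le\frac{1-\eps}\eps\log(n+1).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:cauchy},
\[
\PP[R=\alpha,B=\beta]=\frac1{h_n}\frac{(\eps a)^\alpha}{\alpha!}\frac{((1-\eps)a)^\beta}{\beta!}\one_{\{T(\alpha)+T(\beta)=n\}}.
\]
This proves the first two claims. It follows that $\Law(B\mid R)=\Law(B\mid N)$ and $\MI(R,B)=\MI(N,B)\le\log(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}(1)]
For $\eps=1/2$, Corollary~\ref{cor:thin} applies to both colours. By conditional independence, the relative entropy of $\Law(R,B\mid N)$ with respect to $\Pi_{\E[R\mid N]}\otimes\Pi_{\E[B\mid N]}$ has mean at most $2\log(n+1)$. Applying the map $(R,B)\mapsto R+B$ gives \eqref{eq:entropy}. Then \eqref{eq:tv} follows from \eqref{eq:pinsker}, used for each value of $N$, and the joint convexity of $d_{TV}^2$.
\end{proof}

\begin{remark}\label{rem:sharp}
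Let $n=2^j-1$. Put $a_m=t$ for $m=1,2,4,\dots$ and $a_m=0$ otherwise. As $t\to0$, the measure concentrates on the cycle type with fewest cycles, so $C_1=C_2=C_4=\dots=C_{2^{j-1}}=1$. The left side of \eqref{eq:entropy} is then asymptotically at least $j>1.44\log(n+1)$. A mixed Poisson variable equals $1$ with probability at most $1/e$. So for singletons $E_i$, the left side of \eqref{eq:tv} is asymptotically at least $(1-1/e)^2j>0.57\log(n+1)$.
\end{remark}

\subsection{The pointwise bound}
We first fix the number of cycles. Put $z_k(s):=\sum a_{x_1}\cdots a_{x_k}$, the sum being over positive integers with $x_1+\dots+x_k=s$. Thus $z_0(s)=\one_{\{s=0\}}$. Given $|C|=\ell$, the cycle lengths listed in random order have the law
\[
f(x)=\frac{a_{x_1}\cdots a_{x_\ell}}{z_\ell(n)}\,\one_{\{x_1+\dots+x_\ell=n\}}.
\]

\begin{lemma}\label{lem:finetti}
There is a mixture $\rho$ of laws $q^{\otimes\ell}$, with $q$ a probability measure on $\{1,\dots,n\}$, such that $f\le(n+1)^{6+3\log n}\rho$.
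\end{lemma}

\begin{proof}
For $1\le k\le s\le n$ with $z_k(s)>0$, let
\[
q_{k,s}(m):=a_mz_{k-1}(s-m)/z_k(s).
\]
These probability measures form a family $\mathcal Q$ with at most $n^2$ members.

Fix $x$ with $f(x)>0$. Let $y$ be a uniformly random rearrangement of $x$, with partial sums $S_k$. Telescoping gives $f(x)=f(y)=\prod_{k\le\ell}q_{k,S_k}(y_k)$. Since $S_k$ is symmetric in $y_1,\dots,y_k$,
\begin{equation}\label{eq:sequential}
\log f(x)=\sum_{k=1}^\ell\E\,\frac1k\sum_{i\le k}\log q_{k,S_k}(y_i)\le\sum_{k=1}^\ell\sigma_k,
\end{equation}
where $\sigma_k:=\E\max_{q\in\mathcal Q}\frac1k\sum_{i\le k}\log q(y_i)$. An average of $k$ terms is the mean of the averages over all subsets of any given smaller size. Hence $\sigma_k$ is nonincreasing in $k$.

Fix $k$, and split $\{1,\dots,\ell\}$ into $j=\lceil\ell/k\rceil$ nonempty blocks $E_b$ of size at most $k$. By monotonicity, exchangeability and Jensen's inequality,
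\begin{equation}\label{eq:blocks}
\ell\sigma_k\le\sum_{b=1}^j|E_b|\,\sigma_{|E_b|}\le\log\sum_{(q_1,\dots,q_j)\in\mathcal Q^j}\E\prod_{b=1}^j\prod_{i\in E_b}q_b(y_i).
\end{equation}
Put $\bar q=\sum_b|E_b|q_b/\ell$. Then $\bar q^{\otimes\ell}(x)$ is the mean of $\prod_iq_{b_i}(x_i)$ over independent labels $b_i$ that equal $b$ with probability $|E_b|/\ell$. With probability at least $(\ell+1)^{-j}$, each label $b$ occurs exactly $|E_b|$ times, because this is a mode of the multinomial distribution. Conditionally on this event, the mean equals the expectation in \eqref{eq:blocks}. That expectation is therefore at most $(\ell+1)^j\bar q^{\otimes\ell}(x)$.

Let $\rho_k$ be the average of $\bar q^{\otimes\ell}$ over $\mathcal Q^j$; this law does not depend on $x$. We have shown that
\[
\ell\sigma_k\le3\lceil\ell/k\rceil\log(n+1)+\log\rho_k(x).
\]
Insert this in \eqref{eq:sequential}. Since $\ell^{-1}\sum_k\lceil\ell/k\rceil\le2+\log n$ and the logarithm is concave, the lemma holds with $\rho=\ell^{-1}\sum_k\rho_k$.
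\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}(2)]
Under $q^{\otimes\ell}$, the vector of multiplicities has the law $\Pi_{\ell q}[\,\cdot\mid|Z|=\ell]$, which is at most $e\sqrt n\,\Pi_{\ell q}$. Apply Lemma~\ref{lem:finetti} and average over the number $\ell$ of cycles.
\end{proof}

\section{The order for weights depending on $n$}\label{sec:varying}

\subsection{Preliminaries}
From now on we write
\[
X=X_n:=\sqrt{n\log n},\qquad M:=\frac X{\log X}\sim2\sqrt{\frac n{\log n}},
\]
so that $n\sim XM/2$. For a constant $A\ge2$, let $\mathcal P_A=\mathcal P_A(X)$ be the set of primes in $(X/A,AX]$. Let $W_A=W_A(X)$ be the set of positive integers $m\le AX$ that have a prime factor in $\mathcal P_A$. For $X>A^3$, each $m\in W_A$ is uniquely of the form $kp$ with $p\in\mathcal P_A$, and then $k<A^2$. In particular $|W_A|=O_A(M)$. For a vector $c$ put
\[
c^{[p]}:=\sum_{k\le AX/p}c_{kp},\qquad L_A(c):=\sum_{p\in\mathcal P_A}\one_{\{c^{[p]}>0\}}\log p.
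\]

\begin{lemma}\label{lem:window}
If $n$ is large in terms of $A$ and $T(c)\le n$, then
\[
L_A(c)\le\log\ord(c)\le L_A(c)+2X/A.
\]
\end{lemma}

\begin{proof}
The lower bound is clear. Lengths above $AX$ contribute at most $n\log(AX)/(AX)\sim X/(2A)$ to $\log\ord(c)$. In the least common multiple of the other lengths, the primes up to $X/A$ contribute at most $(1+o(1))X/A$, and the higher prime powers up to $AX$ contribute $O(\sqrt{AX})$.
\end{proof}

Under any $\Pi_\la$, the variables $Z^{[p]}$ with $p\in\mathcal P_A$ are independent and Poisson. By Hoeffding's inequality, for each $\eta>0$ there is $\delta=\delta(A,\eta)>0$ with
\begin{equation}\label{eq:hoeffding}
\Pi_\la\Big[\Big|L_A(Z)-\sum_{p\in\mathcal P_A}(1-e^{-\la^{[p]}})\log p\Big|\ge\eta X\Big]\le2e^{-\delta M}.
\end{equation}

Next we solve the optimization problem for a single prime. For $s,v>0$ let
\[
\varphi(s,v):=\sup_{\la\ge0}\log\E\exp\big(s\one_{\{\zeta>0\}}-v\zeta\big),\qquad\zeta\sim\mathrm{Poisson}(\la).
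\]

\begin{lemma}\label{lem:phi}
If $v\ge s$, then $\varphi(s,v)=0$. If $v<s$, the supremum is attained at
\[
\la(s,v)=e^v\log\frac{1-e^{-s}}{1-e^{-v}},
\]
and $\varphi(s,v)=s-v-(1-e^{-v})\la(s,v)$. Tilt the optimal Poisson law by the density $\exp(s\one_{\{\zeta>0\}}-v\zeta-\varphi(s,v))$. Under the tilted law, $\zeta$ has mean $\la(s,v)$ and is positive with probability $\partial_s\varphi(s,v)$. Finally,
\[
\int_0^s\partial_s\varphi(s,v)\,dv=\Phi'(s),\qquad
\int_0^s\varphi(s,v)\,dv=\int_0^sv\la(s,v)\,dv=\Phi(s).
\]
\end{lemma}

\begin{proof}
For $v\ge s$ the exponent is nonpositive, and it vanishes when $\la=0$. In general the function to be maximized is $-\la+\log(1+e^s(e^\mu-1))$ with $\mu=\la e^{-v}$. It is concave, and its derivative vanishes when $1+e^s(e^\mu-1)=e^{s-v+\mu}$. This gives the formulas for $\la(s,v)$ and $\varphi(s,v)$.

The tilted mean is $\mu e^{s+\mu}/e^{s-v+\mu}=\la(s,v)$. The tilted probability of zero is $e^{v-s-\mu}=(e^v-1)/(e^s-1)$. Differentiation gives
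\[
\partial_s\varphi=1-\frac{e^v-1}{e^s-1},\qquad\partial_v\varphi=-\la(s,v).
\]
The first integral is now immediate. The second follows from it because $\varphi(s,s)=0$, and the third follows by integration by parts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:varying}}
Write $\Psi=\sqrt{2\Phi}$.

\emph{The function $I$.} We have $r/(e^r-1)\ge1-r/2$, with equality up to $O(r^2)$. Hence $\Psi(s)\ge s/\sqrt2$, and $\Psi(s)\sim s/\sqrt2$ as $s\to0$. So $I(x)>0$ exactly when $x>1/\sqrt2$. Moreover,
\[
\Psi(s)^2-(s-1)^2=2\int_0^s\frac{r\,dr}{e^r-1}-1
\]
is bounded, and positive for $s\ge1$. This gives $I(1)=2$. Being convex, $I$ is continuous on $(0,1)$. For $1/\sqrt2<x<1$, the supremum defining $I(x)$ is attained at some $s>0$, where $\Psi'(s)=x$.

\emph{Upper bound.} Fix $s>0$ and $A\ge2$, and put $b=\Psi(s)$. On the event $\mathcal A=\{T(Z)=n,\ \ord(Z)\ge g(n)^x\}$, Lemma~\ref{lem:window} gives
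\[
\sum_{p\in\mathcal P_A}\one_{\{Z^{[p]}>0\}}\ge\Big(x-\frac2A-o(1)\Big)M,\qquad
\sum_{p\in\mathcal P_A}\frac{bp}XZ^{[p]}\le\frac{bn}X\sim\frac b2M.
\]
By the exponential Markov inequality, Lemma~\ref{lem:phi} and \eqref{eq:pnt}, uniformly in $\la$,
\begin{align*}
\log\Pi_\la[\mathcal A]&\le\Big(-sx+\frac{2s}A+\frac b2+o(1)\Big)M+\sum_p\varphi\Big(s,\frac{bp}X\Big)\\
&=\Big(-sx+\frac{2s}A+\frac b2+\frac{\Phi(s)}b+o(1)\Big)M.
\end{align*}
Here $b/2+\Phi(s)/b=\Psi(s)$. Since $\log^2n=o(M)$, Theorem~\ref{thm:poisson}(2) transfers this bound to $\Pn$, uniformly in $\Theta$. Let $A\to\infty$ and optimize over $s$.

\emph{Lower bound.} Let $x<1$. Choose $x'$ with $\max(x,1/\sqrt2)<x'<1$, and $\eta>0$ with $(1-\eta)x'>x$. Let $s$ attain the supremum in $I(x')$, and put $b=\Psi(s)$. Then $\Phi'(s)=bx'$ and $\Phi(s)=b^2/2$.

Set $Y=(1-\eta)X/b$ and $v_p=p/Y$. Take $\la_p=\la(s,v_p)$ for $p<sY$, and $\la_m=0$ for all other $m$. Let $\widetilde\Pi$ be obtained from $\Pi_\la$ by tilting each $Z_p$ as in Lemma~\ref{lem:phi}. The tilted variables are independent with variance $O(\log^2n)$. By Lemma~\ref{lem:phi}, \eqref{eq:pnt} and Chebyshev's inequality, the following hold in $\widetilde\Pi$-probability:
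\begin{gather*}
\frac1M\sum_p\one_{\{Z_p>0\}}\to(1-\eta)x',\qquad\frac{\log\ord(Z)}X\to(1-\eta)x',\\
\frac1M\sum_pv_pZ_p\to(1-\eta)\frac b2.
\end{gather*}
The last limit says that $T(Z)/n\to(1-\eta)^2$. Also $\sum_p\varphi(s,v_p)\sim(1-\eta)Mb/2$, so $M^{-1}\log(d\widetilde\Pi/d\Pi_\la)\to(1-\eta)(sx'-b)$ in $\widetilde\Pi$-probability. Therefore
\[
\Pi_\la\big[\ord(Z)\ge g(n)^x,\ T(Z)\le n\big]\ge\exp\big(-(I(x')/2+o(1))M\big).
\]
Restricting to a suitable single value $t\le n$ of $T(Z)$ loses a factor at most $n+1$. Now change $\la_1$ from $0$ to $n-t$, and require $Z_1=n-t$. This loses a further factor at most $e\sqrt n$, and makes $T(Z)=n$. By \eqref{eq:cond}, the same exponential bound holds for $\Pn[O_n\ge g(n)^x]$ with $\theta_m=m\la_m$. Finally let $x'$ decrease to $\max(x,1/\sqrt2)$.

For $x=1$, let $c$ consist of one cycle for each maximal prime power dividing $g(n)$, completed by fixed points. If $g(n)$ has $\omega$ distinct prime factors, then the first $\omega$ primes have sum at most $n$, so $\omega\le(1+o(1))M$. With $\theta_m=mc_m$ we get
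\[
\Pn[O_n=g(n)]\ge\Pi_c[Z=c]\ge e^{-\omega-1}/\sqrt n.
\]
This completes the proof of \eqref{eq:ldp}.

\emph{Attaining $1/\sqrt2$.} Let $a_1,\dots,a_r$ and a small $\eta>0$ be given, and let $n$ be large. Put $y=(1-\eta)\sqrt2X$. Extend the given values by $a_p=\log(y/p)$ for $r<p\le y$, and by zero elsewhere. Under $\Pi_a$, the variable $T$ has mean $(1+o(1))(1-\eta)^2n$ and variance $O(X^3)=o(n^2)$. So $\Pi_a[T=t]\ge1/(2n)$ for some $t\le(1-\eta)n$. Change $a_{n-t}$ from $0$ to $1$. Then $\Pi_a[T=n]\ge1/(2en)$.

The sum $\sum_{r<p\le y}\one_{\{Z_p>0\}}\log p$ has mean $\sum_{r<p\le y}(1-p/y)\log p\sim y/2$. By Hoeffding's inequality, the probability that it is below $(1-2\eta)X/\sqrt2$ is exponentially small in $M$. Hence \eqref{eq:cond} gives
\[
\Pn\big[\log O_n\ge(1-2\eta)X/\sqrt2\big]\ge1-\eta
\]
for large $n$. The matching upper bound on $O_n$ is contained in \eqref{eq:ldp}.

Taking $r=0$ and letting $\eta\to0$ slowly gives weights depending on $n$. To obtain a fixed $\Theta$, repeat the construction with $\eta_j\to0$, choosing $r=n_{j-1}$ and then a large $n=n_j$ at step $j$. Later steps do not affect $\PP^{n_j}_\Theta$, which depends only on $\theta_1,\dots,\theta_{n_j}$.\qed

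\section{The order for fixed weights}\label{sec:fixed}

\subsection{Proof of Theorem~\ref{thm:fixed}(1)}
Let $\mu_p=\vartheta_*e^{-up}$ for $p\le n$, and $\mu_m=0$ otherwise. Choose $u$ so that $T$ has mean $n-n^{4/5}$ under $\Pi_\mu$. By \eqref{eq:pnt} we have $1/u\sim X/\sqrt{2\vartheta_*}$, and $T$ has variance $O(X^3)=o(n^{8/5})$. So $\Pi_\mu[T=n-d]\ge1/(2n)$ for some $2\le d\le2n^{4/5}$.

By Bertrand's postulate, $d$ is a sum of $j=O(\log n)$ primes. Adding cycles of these lengths is an injection from $\{T=n-d\}$ to $\{T=n\}$, and it multiplies probabilities by at least $(\vartheta_*/n)^je^{-ud}$. Thus
\[
\Pi_\mu[T=n]\ge\exp(-O(n^{3/10}))=e^{-o(M)}.
\]
By \eqref{eq:cond}, \eqref{eq:hoeffding} and the prime number theorem, $L_A(C)/X$ converges in probability to
\[
\int_{1/A}^A\Big(1-\exp\big(-\vartheta_*e^{-t\sqrt{2\vartheta_*}}\big)\Big)dt.
\]
As $A\to\infty$ this tends to $\Ein(\vartheta_*)/\sqrt{2\vartheta_*}=\kappa$. Lemma~\ref{lem:window} finishes the proof.\qed

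\subsection{Identifying the Poisson means}
To compare different values of $n$, we must relate the means in Corollary~\ref{cor:thin} to the weights. We do this with \eqref{eq:exchange}, so we need short additive relations in $W_A$.

\begin{lemma}\label{lem:relation}
Given $A\ge2$ and $\delta>0$, there is $\ell$ such that the following holds for large $X$. If $U\subset W_A$, $|U|\ge\delta M$ and $m\in W_A$, then $jm=m_1+\dots+m_i$ for some $1\le i,j\le\ell$ and $m_1,\dots,m_i\in U$.
\end{lemma}

\begin{proof}
The set $U$ contains a dilate of a set of at least $\delta M/A^2$ primes up to $AX$. By \eqref{eq:sieve} and the Cauchy--Schwarz inequality, $|U+U|\ge2AX\delta'$ for some $\delta'=\delta'(A,\delta)>0$.

Let $s=\max(U+U)$, so that $2X/A\le s\le2AX$. The image $S$ of $U+U$ in $\Z/s\Z$ contains $0$ and has at least $\delta's$ elements. Let $k=\lceil2/\delta'\rceil$, and let $H$ be the stabilizer of $kS$. If $S\not\subset H$, then $|S+H|\ge2|H|$, and \eqref{eq:kneser} gives $|kS|>k|S|/2\ge s$, which is impossible. So $S\subset H$, and $kS=H$ is a subgroup of index $d\le1/\delta'$.

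Take $j=d\lceil2kA^2\rceil$. Then $jm\ge ks$, and $jm$ is congruent modulo $s$ to a sum of $k$ elements of $U+U$. It therefore equals this sum plus at most $jA^2$ copies of $s\in U+U$.
\end{proof}

\begin{lemma}\label{lem:tilt}
For $n$ in a sequence tending to infinity, let $\nu$ be the law of the cycle counts under $\PP^{n'}_{\Theta'}$, where $n'\le n$ and $\Theta'$ may depend on $n$. Let $\la$ be the mean of $\nu$, and $a'_m=\theta'_m/m$. If $D(\nu\|\Pi_\la)=o(M)$, there are $u_n\in\R$ such that, for all fixed $A\ge2$ and $K>0$,
\[
\sum_{m\in W_A}\big|\la_m\wedge K-(a'_me^{-u_nm})\wedge K\big|=o(M).
\]
\end{lemma}

\begin{proof}
The sum is nondecreasing in $A$ and $K$. By a diagonal argument it is enough to find $u_n$ for fixed $A$ and $K$. Write $\mu_m=a'_me^{-um}$, and let $\Delta_\pm(u)$ be the sums over $W_A$ of the positive and negative parts of $\la_m\wedge K-\mu_m\wedge K$. We claim that
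\begin{equation}\label{eq:claim}
\Delta:=\sup_u\min\big(\Delta_+(u),\Delta_-(u)\big)=o(M).
\end{equation}

Suppose not. Recall that $|W_A|=O(M)$, and note that $\sum_{m\in W_A}\la_m\le An/X=O(M)$. Along a subsequence, and for suitable $u$, we then find constants $\delta,\eta\in(0,1)$ and $K'$, and sets $U_\pm\subset W_A$ of size at least $2\delta M$, such that
\[
\la_m\ge\mu_m+\eta\ \text{ on }U_+,\qquad\mu_m\ge\la_m+\eta\ \text{ on }U_-,\qquad\la_m\le K'\ \text{ on both}.
\]
On $U_+$ we have $\mu_m>0$, because $a'_m=0$ implies $\la_m=0$.

Apply Lemma~\ref{lem:relation} repeatedly, each time discarding the lengths already used. This gives $\lfloor\delta M/\ell\rfloor$ pairs $(\alpha,\beta)$ with disjoint supports, where $\alpha$ is supported on $U_+$, $\beta$ is supported on $U_-$, and
\[
T(\alpha)=T(\beta),\qquad1\le|\alpha|,|\beta|\le\ell.
\]
By \eqref{eq:pinsker}, the joint support $E$ of one of these pairs satisfies $d_{TV}(\nu_E,(\Pi_\la)_E)=o(1)$. Since $\la(E)=\sum_{m\in E}\la_m$ is bounded,
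\[
e^{\la(E)}\alpha!\,\nu[C_E=\alpha]=\la^\alpha+o(1),
\]
and likewise for $\beta$. We have $\la^\alpha\ge\max(\mu^\alpha,\eta^\ell)$, so \eqref{eq:exchange} yields
\[
\la^\beta+o(1)=\frac{\la^\alpha+o(1)}{\mu^\alpha}\,\mu^\beta\ge(1-o(1))\mu^\beta\ge(1-o(1))(\la^\beta+\eta^\ell).
\]
As $\la^\beta$ is bounded, this is a contradiction. Hence \eqref{eq:claim} holds.

The functions $\Delta_\pm$ are continuous, with $\Delta_+(-\infty)=0$ and $\Delta_-(+\infty)=0$. The two closed sets $\{u:\Delta_\pm(u)\le\Delta+1\}$ are thus nonempty and cover $\R$. They must intersect, and any common point serves as $u_n$.
\end{proof}

\subsection{An integral inequality}
The constant $\kappa$ comes from the next lemma. The term $b_kz^k$ will represent the cycles of length $kp$. Put
\[
w(z):=1-e^{-\vartheta_*z},\qquad\tau:=\Ein(\vartheta_*)/\vartheta_*.
\]

\begin{lemma}\label{lem:integral}
Every polynomial $P(z)=\sum_{k\ge1}b_kz^k$ with $b_k\ge0$ satisfies
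\[
\int_0^1\frac{(1-e^{-P(z)})^2}{w(z)}\,\frac{dz}z\le\tau\sum_k\frac{b_k}k.
\]
\end{lemma}

\begin{proof}
First let $P(z)=bz$ with $b>0$, and write the left side as $bG(b)$. Then
\[
G(b)=\int_0^1f(bz)\,\omega(z)\frac{dz}z,\qquad f(y)=\frac{(1-e^{-y})^2}y,\quad\omega(z)=\frac z{w(z)}.
\]
Differentiating and integrating by parts, we obtain
\[
\frac{bG'(b)}{f(b)}=\omega(1)-\int_0^1\frac{f(bz)}{f(b)}\,\omega'(z)\,dz.
\]
Here $\omega'>0$. For $0<z<1$ the ratio $f(bz)/f(b)$ is strictly increasing in $b$, because $y/(e^y-1)$ is decreasing. So the right side is strictly decreasing in $b$, and a critical point of $G$ is its global maximum. Directly from the definition and \eqref{eq:root},
\[
G(\vartheta_*)=\tau,\qquad\vartheta_*^2G'(\vartheta_*)=2(1-e^{-\vartheta_*})-\Ein(\vartheta_*)=0.
\]
Hence $G\le\tau$.

Now let $P\ne0$ be general, and substitute $y=P(z)$. The function $k(y):=zP'(z)/P(z)$ is the mean of $k$ with respect to the weights $b_kz^k$. It is therefore continuous, nondecreasing and at least $1$. So there is a measure $\rho$ on $(0,P(1)]$ with $\rho([y,P(1)])=1/k(y)$. Since $dz/z=dy/(yk(y))$,
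\[
\int b\,\rho(db)=\int_0^{P(1)}\frac{dy}{k(y)}=\sum_k\frac{b_k}k,\qquad
\log\frac1z=\int_{b\ge y}\log\frac by\,\rho(db).
\]
The function $t\mapsto1/w(e^{-t})$ is increasing and convex, as its logarithmic derivative is positive and increasing. Use $k(y)\ge1$, and then Jensen's inequality for the probability measure $k(y)\rho$ on $[y,P(1)]$. This gives
\[
\frac1{w(z)}\le k(y)\int_{b\ge y}\frac{\rho(db)}{w(y/b)}.
\]
The integral in the lemma is thus at most
\[
\int\rho(db)\int_0^b\frac{(1-e^{-y})^2}{w(y/b)}\frac{dy}y=\int bG(b)\,\rho(db)\le\tau\sum_k\frac{b_k}k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}(2)}
Suppose, for a contradiction, that $x>\kappa$ and
\begin{equation}\label{eq:assume}
\Pn[O_n\ge g(n)^x]\ge\delta_0>0
\end{equation}
for all large $n$ with $h_n>0$. We first turn this assumption into deterministic inequalities for the weights. In them $X$ is a real parameter tending to infinity, and $M=X/\log X$ as before.

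\begin{lemma}\label{lem:reduce}
Under \eqref{eq:assume} there is a real function $u(X)$ such that, for all fixed $A\ge3$ and $K>0$, the numbers $\mu_m=\mu_m(X):=a_me^{-mu(X)}$ satisfy
\begin{align}
\sum_{m\in W_A(X)}m\,(\mu_m\wedge K)&\le\Big(\frac12+o(1)\Big)XM,\label{eq:mass}\\
\sum_{p\in\mathcal P_A(X)}(1-e^{-\mu^{[p]}})\log p&\ge\Big(x-\frac3A-o(1)\Big)X.\label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
First let $X=X_n$. Apply Corollary~\ref{cor:thin} with $\eps=1/\log n$, so that $\E N=n/\log n$. By Markov's inequality, with probability $1-o(1)$ we have $N\le n/\sqrt{\log n}$ and the relative entropy in the corollary is at most $\log^3n$. For such $N$,
\[
\log O_n\le\log\ord(B)+\log g(N)=\log\ord(B)+o(X).
\]
By \eqref{eq:assume}, we can therefore fix a value of $N$ such that $\nu=\Law(B\mid N)$ and its mean $\la$ satisfy
\[
D(\nu\|\Pi_\la)\le\log^3n,\qquad\nu\big[\log\ord(B)\ge(x-o(1))X\big]\ge\delta_0/2.
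\]
Let $A\ge2$. By Lemma~\ref{lem:window} and \eqref{eq:event}, the event $L_A(Z)\ge(x-2/A-o(1))X$ has $\Pi_\la$-probability at least $\exp(-O(\log^3n))$. Comparison with \eqref{eq:hoeffding} gives
\[
\sum_{p\in\mathcal P_A}(1-e^{-\la^{[p]}})\log p\ge\Big(x-\frac2A-o(1)\Big)X.
\]
Moreover $\sum m\la_m\le n$.

Take $u(X_n)=u_n$ from Lemma~\ref{lem:tilt}, applied with $a'=(1-\eps)a$. As $\eps\to0$, its conclusion also holds with $a$ in place of $a'$. This proves \eqref{eq:mass}. Replacing each $\la_m$ by $\la_m\wedge K$ changes the last displayed sum by $O(e^{-K}AX)$. Replacing $\la_m\wedge K$ by $\mu_m\wedge K$ then changes it by $o(X)$. Since $K$ is arbitrary, \eqref{eq:gain} holds at $X=X_n$ with $2/A$ in place of $3/A$.

The $n$ with $h_n>0$ have bounded gaps. For general $X$, put $u(X)=u(X_n)$ with the largest such $n$ for which $X_n\le X$. Then $X/X_n\to1$ and $W_{2A/3}(X_n)\subset W_A(X)\subset W_{2A}(X_n)$, and both inequalities follow.
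\end{proof}

Multiplying every $a_m$ by $e^{-u_0m}$ and subtracting $u_0$ from $u$ changes neither $\Pn$ nor $\mu$. We use this freedom to locate $u(X)$.

\begin{lemma}\label{lem:locate}
After such a normalization, there are positive constants $\delta,\Gamma_1,\Gamma_2$ with the following properties for all large $X$. We have
\[
\frac1{\Gamma_2X}\le u(X)\le\frac{2\Gamma_1}X,
\]
and $a_m\ge\delta$ on a set $\mathcal G(X)\subset W_{30}(X)$ with at least $\delta M$ elements.
\end{lemma}

\begin{proof}
Since $x>0.69$, inequality \eqref{eq:gain} gives $\sum_{m\in W_{30}}\mu_m\wedge1\ge M/2$. As $|W_{30}|=O(M)$, there is a constant $\delta_1\in(0,1)$ such that $\mu_m(X)\ge\delta_1$ on a set $\mathcal G(X)\subset W_{30}(X)$ with at least $\delta_1M$ elements.

Let $X/2\le X'\le2X$, so that $\mathcal G(X)\subset W_{60}(X')$. If $u(X')\le u(X)-\Gamma_1/X$, then $\mu_m(X')\ge K:=\delta_1e^{\Gamma_1/30}$ on $\mathcal G(X)$. Now \eqref{eq:mass} at $X'$ gives $\delta_1K/30\le2+o(1)$, which is false if $\Gamma_1$ is a large constant. By symmetry, $|u(X')-u(X)|\le\Gamma_1/X$ whenever $X\le X'\le2X$ and $X$ is large.

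Summing over dyadic scales shows that $u(X)$ has a limit and differs from it by at most $2\Gamma_1/X$. Normalize the limit to be zero. Then $a_m\ge\delta:=\delta_1e^{-60\Gamma_1}$ on $\mathcal G(X)$.

Finally let $\Gamma_2\ge1$, and suppose that $u(X)<1/(\Gamma_2X)$. Then $\mu_m(X)\ge\delta e^{-30}$ on $\mathcal G(\Gamma_2X)\subset W_{30\Gamma_2}(X)$. Now \eqref{eq:mass} with $K=1$ gives $\delta^2e^{-30}\Gamma_2^2/30\le1/2+o(1)$, which is false if $\Gamma_2$ is a large constant.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:fixed}(2)]
Fix $A\ge30$ so large that $y:=(x-4/A)(1-1/A)>\kappa$, and let $K=A^2e^{2A\Gamma_1}$. For every prime $p$ and $v>0$ put
\[
P_p(z):=\sum_{k\le A^2}(a_{kp}\wedge K)z^k,\qquad
V_p(v):=\sum_{k\le A^2}kp\,(a_{kp}\wedge K)e^{-kpv}.
\]
Define the finite nonincreasing functions
\[
F(v):=\sum_p\big(1-e^{-P_p(e^{-pv})}\big)\log p,\qquad V(v):=\sum_pV_p(v)\log p.
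\]
We claim that for large $X$
\begin{equation}\label{eq:FV}
F(u(X))\ge\Big(x-\frac4A\Big)X,\qquad V(u(X))\le\Big(\frac12+o(1)\Big)X^2.
\end{equation}

If $m\in W_A$ and $a_m>K$, then $\mu_m\ge A^2$ by Lemma~\ref{lem:locate}. By \eqref{eq:mass} there are at most $(1/2+o(1))M/A$ such $m$. Omitting their prime factors from \eqref{eq:gain} proves the first bound.

For the second, let $A'>A$. As $u(X)>0$, inequality \eqref{eq:mass} for $A'$ shows that the terms with $p>X/A'$ and $kp\le A'X$ contribute at most $(1/2+o(1))X^2$. All other terms have $p\le X/A'$ or $p>A'X/A^2$. They contribute at most $KA^4\sum pe^{-p/(\Gamma_2X)}\log p$, summed over these primes. This is an arbitrarily small multiple of $X^2$ when $A'$ is large, so \eqref{eq:FV} holds.

Since $F\le V$, the first bound in \eqref{eq:FV} shows that $V(v)\to\infty$ as $v\to0$. For small $v$ take $X=(1-1/A)\sqrt{2V(v)}$. Then $V(u(X))<V(v)$, so $u(X)>v$, and
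\begin{equation}\label{eq:allv}
F(v)\ge F(u(X))\ge y\sqrt{2V(v)}.
\end{equation}

It remains to show that \eqref{eq:allv} cannot hold for all small $v$. Put
\[
H_p(v):=\frac{(1-e^{-P_p(e^{-pv})})^2}{w(e^{-pv})},\qquad H(v):=\sum_pH_p(v)\log p.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:pnt}, as $v\to0$,
\[
F(v)^2\le H(v)\sum_pw(e^{-pv})\log p=(1+o(1))\frac{\Ein(\vartheta_*)}vH(v).
\]
We have $2\kappa^2/\Ein(\vartheta_*)=\tau$ and $y>\kappa$. So there are $\tau'>\tau$ and $v_0>0$ with
\begin{equation}\label{eq:HV}
H(v)\ge\tau'\,vV(v)\qquad(0<v\le v_0).
\end{equation}

Let $s_p:=\sum_{k\le A^2}(a_{kp}\wedge K)/(kp)$ and $S(L):=\sum_{p\le L}s_p\log p$. A direct computation, and Lemma~\ref{lem:integral} with $z=e^{-pv}$, give
\[
\int_0^\infty vV_p(v)\,dv=s_p,\qquad\int_0^\infty H_p(v)\,dv\le\tau s_p.
\]
Also $H_p(v)=O(e^{-pv})$ and $V_p(v)=O(pe^{-pv})$, uniformly in $p$ and $v$. Hence, as $L\to\infty$,
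\begin{align*}
\int_{1/L}^{v_0}H(v)\,dv&\le\tau S(L)+O\Big(\sum_{p>L}\frac{\log p}pe^{-p/L}\Big)=\tau S(L)+O(1),\\
\int_{1/L}^{v_0}vV(v)\,dv&\ge S(L)-O\Big(\sum_{p\le L}\frac{p\log p}{L^2}\Big)-\int_{v_0}^\infty vV(v)\,dv=S(L)-O(1).
\end{align*}
Together with \eqref{eq:HV}, these show that $S(L)$ is bounded.

On the other hand, by Lemma~\ref{lem:locate}, the lengths $kp\in\mathcal G(X)$ contribute at least
\[
\delta M\cdot\frac{\delta\log(X/30)}{30X}\sim\frac{\delta^2}{30}
\]
to $\sum_ps_p\log p$. The sets $\mathcal G(1000^j)$ are disjoint, so $S(L)\to\infty$. This contradiction shows that \eqref{eq:assume} is impossible.
\end{proof}

\end{document}
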